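# A SHORT PROOF OF THE REFINED ALTERNATING SIGN MATRIX THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The refined alternating sign matrix theorem, conjectured by Mills, Robbins and Rumsey and proved by Zeilberger, counts the alternating sign matrices of order $n$ according to the position of the $1$ in the top row. We give a short proof from scratch. If $h(x)$ is the generating polynomial of these numbers, the theorem follows at once from the vanishing of the $n-1$ middle coefficients of $(1-x)^{2n-1}h(x)$. They vanish because the map $x\mapsto 1-1/x$ has order three. The only sums that have to be evaluated are geometric series and Vandermonde's convolution.

## INTRODUCTION

A square matrix with entries in $\{0,1,-1\}$ is an *alternating sign matrix* (ASM) if the nonzero entries of every row and of every column read $1,-1,1,\dots,-1,1$, a lone $1$ being allowed. Here is one of order $4$:

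$$
\begin{pmatrix}0&0&1&0\\ 1&0&-1&1\\ 0&0&1&0\\ 0&1&0&0\end{pmatrix}.
$$

Mills, Robbins and Rumsey [MRR] conjectured that the number of ASMs of order $n$ is

$$
A(n):=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}.
$$

This was proved by Zeilberger [Z1] and again by Kuperberg [K]. The top row of an ASM has a single nonzero entry, and Zeilberger [Z2] went on to prove the following refinement, also conjectured in [MRR].

**Main Theorem.** *For $1\le r\le n$, the number of ASMs of order $n$ whose top row has its $1$ in column $r$ is*

$$
A(n)\,\binom{n+r-2}{n-1}\binom{2n-1-r}{n-1}\Big/\binom{3n-2}{n-1}.
$$

The proof in [Z2] uses the Izergin–Korepin determinant, which rests on the Yang–Baxter equation, together with $q$-Legendre polynomials and a recurrence found by computer. Stroganov [St] started from the same determinant and extracted from it a three-term functional equation. He solved this in trigonometric polynomials and then reached the formula through a differential equation. Fischer [F2], [F3] avoids the six-vertex model. From her operator formula for monotone triangles [F1] she derives a linear system for the refined numbers, shows that it determines them, and checks that the conjectured numbers satisfy it. Recently Fischer and Reibnegger [FR] described a quick passage from monotone triangles to a determinant for the total count, which is then reduced to a determinant evaluated by Andrews [An].

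Our proof needs no Yang–Baxter equation, no Izergin–Korepin formula, no determinant evaluation, no differential equation and no guessed solution. It borrows three ingredients, each of which is proved in full below.

- Proposition Branch is a form of Fischer's formula [F1]; see [AF1] and [FR] for the antisymmetrizer version. The cancellation in its proof is the familiar one of the Bethe ansatz for ice [L].
- Proposition Det is due to Aigner and Fischer [AF1], [AF2], and we prove it by the known expansion along the last column. It is applied to ASMs in those papers and in [FR].
- The idea of adding three copies of a determinant so that one row telescopes is Stroganov's. Our identity (Three) is the homogeneous case of his functional equation, in a rational coordinate.

Two observations are, to our knowledge, new, and they account for the brevity. First, Stroganov's idea applies directly to the elementary determinant of Proposition Det, which therefore never has to be evaluated. Second, the functional equation need not be solved. It exhibits a gap in a list of coefficients, and the gap forces the refined numbers to be values of a polynomial in $r$ all of whose zeros are known. We begin with the second point.

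## Trading the Theorem for a Gap

Let $B(n,r)$ count the ASMs of order $n$ whose top row has its $1$ in column $r$, and put

$$
B(n):=\sum_{r=1}^nB(n,r),\qquad h(x):=\sum_{r=1}^n B(n,r)\,x^{r-1}.
$$

We show that the Main Theorem follows once we know, for every $n$, that

$$
\text{the coefficients of } x^n,x^{n+1},\dots,x^{2n-2}\text{ in }(1-x)^{2n-1}h(x)\text{ are zero.}\tag{Gap}
$$

For example, when $n=3$,

$$
(1-x)^5(2+3x+2x^2)=2-7x+7x^2-7x^5+7x^6-2x^7 .
$$

Set $b(r):=B(n,r)$ for $1\le r\le n$, and $b(r):=0$ for all other integers $r$. Then (Gap) says that

$$
\sum_{j=0}^{2n-1}(-1)^j\binom{2n-1}{j}\,b(r-j)=0\qquad\text{for } r=n+1,\dots,2n-1 .
$$

Let $p$ be the polynomial of degree at most $2n-2$ that agrees with $b$ at the $2n-1$ points $2-n,\dots,n$. Its differences of order $2n-1$ vanish, so it obeys the same recurrence as $b$. Hence it also agrees with $b$ at $n+1,\dots,2n-1$.

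Thus $p$ has the $2n-2$ zeros $2-n,\dots,0$ and $n+1,\dots,2n-1$, and these determine it up to a constant factor:

$$
B(n,r)=C_n\binom{n+r-2}{n-1}\binom{2n-1-r}{n-1}\qquad(1\le r\le n).
$$

The constant is found in the usual way. Summing over $r$ by Vandermonde's convolution (take the coefficient of $x^{n-1}$ in $(1-x)^{-n}(1-x)^{-n}$) gives $B(n)=C_n\binom{3n-2}{n-1}$. For $n\ge 2$, an ASM with a $1$ in its top left corner has no other nonzero entry in its first row or column, and deleting them shows that $B(n-1)=B(n,1)=C_n\binom{2n-2}{n-1}$. Therefore

$$
\frac{B(n)}{B(n-1)}=\frac{(3n-2)!\,(n-1)!}{(2n-1)!\,(2n-2)!}=\frac{A(n)}{A(n-1)} .
$$

Since $B(1)=A(1)=1$, we get $B(n)=A(n)$ and $C_n=A(n)/\binom{3n-2}{n-1}$, which is the Main Theorem. It remains to prove (Gap).

## A Crash Course on Monotone Triangles

For strictly increasing sequences of positive integers $l=(l_1,\dots,l_m)$ and $k=(k_0,\dots,k_m)$, write $l\prec k$ if

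$$
k_0\le l_1\le k_1\le l_2\le\dots\le l_m\le k_m .
$$

The column condition on an ASM says that its first $i$ rows add up to a vector of $0$'s and $1$'s, and that all $n$ rows add up to $(1,\dots,1)$. Let $k^{(i)}$ list the positions of the $1$'s in the $i$-th of these vectors. The row condition says that each row has total $1$ and partial sums in $\{0,1\}$. Equivalently, $k^{(i)}$ has length $i$ and $k^{(i-1)}\prec k^{(i)}$. So the ASMs counted by $B(n,r)$ correspond bijectively to the chains

$$
(r)=k^{(1)}\prec k^{(2)}\prec\dots\prec k^{(n)}=(1,2,\dots,n),
$$

called *monotone triangles* [MRR]. The matrix in the introduction gives $(3)\prec(1,4)\prec(1,3,4)\prec(1,2,3,4)$.

In $m$ variables $u_1,\dots,u_m$, put

$$
V:=\prod_{i<j}(u_j-u_i),\qquad W:=\prod_{i<j}(1-u_i+u_iu_j),\qquad
\operatorname{Alt}f:=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,f(u_{\sigma(1)},\dots,u_{\sigma(m)}),
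$$

and for a sequence $l$ of length $m$ define

$$
F_l(u_1,\dots,u_m):=\frac{\operatorname{Alt}\big(u_1^{l_1}\cdots u_m^{l_m}\,W\big)}{V}.
$$

This is a polynomial, because its numerator is antisymmetric.

**Proposition Branch.** *For $m\ge1$ and $k=(k_0<\dots<k_m)$,*

$$
F_k(u_1,\dots,u_m,1)=\sum_{l\prec k}F_l(u_1,\dots,u_m).
$$

**Proof.** Multiply both sides by $V\prod_{i=1}^m(1-u_i)$, which is the denominator of the left side. The right side becomes $\operatorname{Alt}(W\,T(k))$, where

$$
T(k):=\prod_{i=1}^m(1-u_i)\sum_{l\prec k}u_1^{l_1}\cdots u_m^{l_m}.
$$

On the left, group the permutations of $(u_1,\dots,u_m,1)$ by the number $j$ of variables placed before the $1$. Moving the $1$ to that place costs a sign $(-1)^{m-j}$. In $W$, the $1$ produces a factor $1-u+u=1$ for each variable $u$ before it, and a factor $1-1+u=u$ for each variable $u$ after it. So the left side becomes $\operatorname{Alt}(W\,R(k))$, where

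$$
R(k):=\sum_{j=0}^m(-1)^{m-j}\prod_{i=1}^{j}u_i^{k_{i-1}}\prod_{i=j+1}^{m}u_i^{k_i+1}.
$$

Call a polynomial *negligible* if it is a sum of terms $(1-u_{i+1}+u_iu_{i+1})\,g$, with $1\le i<m$ and $g$ a polynomial symmetric in $u_i,u_{i+1}$. The product of $W$ with such a term is symmetric in $u_i,u_{i+1}$, so $\operatorname{Alt}$ kills it. It is therefore enough to show that $T(k)-R(k)$ is negligible. We do this by induction on $m$, allowing the last two entries of $k$ to be equal (the sequences $l$ remain strictly increasing).

For $m=1$ we have $T(k)=u_1^{k_0}-u_1^{k_1+1}=R(k)$. For $m\ge2$, write $s:=u_{m-1}$, $t:=u_m$, $c:=k_{m-1}$, and

$$
k':=(k_0,\dots,k_{m-2},c),\qquad k'':=(k_0,\dots,k_{m-2},c-1).
$$

Separating the terms with $l_m>c$ from those with $l_m=c$ gives

$$
T(k)=(t^{c+1}-t^{k_m+1})\,T(k')+(1-t)\,t^c\,T(k'').
$$

Put $P:=u_1^{k_0}\cdots u_{m-1}^{k_{m-2}}$ and $Q:=R(k_0,\dots,k_{m-2})$, so that $Q$ involves neither $s$ nor $t$, and $Q=1$ if $m=2$. Splitting off the last term in the definition of $R$ gives

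$$
R(k')=P-s^{c+1}Q,\qquad R(k'')=P-s^cQ,\qquad R(k)=t^cP-t^{k_m+1}R(k').
$$

A negligible polynomial in $u_1,\dots,u_{m-1}$ stays negligible when multiplied by a polynomial in $t$. So by induction $T(k)$ equals, up to negligible terms,

$$
t^{c+1}(P-s^{c+1}Q)-t^{k_m+1}R(k')+(1-t)\,t^c(P-s^cQ)\;=\;R(k)-(1-t+st)\,(st)^c\,Q .
$$

The last term is negligible too. ∎

**Corollary.** $\;F_{(1,\dots,n)}(x,1,\dots,1)=x\,h(x)$.

**Proof.** Apply Proposition Branch $n-1$ times. Each monotone triangle with top entry $r$ contributes $F_{(r)}(x)=x^r$. ∎

## An Even Quicker Course on One Determinant

**Proposition Det.** *For indeterminates $u_1,\dots,u_n,v_1,\dots,v_n$,*

$$
\det\big(u_i^{\,j}-v_i^{\,j}\big)_{i,j=1}^n=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\prod_{1\le i\le j\le n}\big(u_{\sigma(j)}-v_{\sigma(i)}\big).
$$

**Proof.** Use induction on $n$, the case $n=1$ being clear. The polynomial $q(t):=\prod_{i=1}^n(t-v_i)$ is monic of degree $n$. So by adding multiples of the earlier columns to the last one, we can make its $i$-th entry $q(u_i)-q(v_i)=q(u_i)$. Expanding along this column gives $\sum_{a=1}^n(-1)^{n-a}q(u_a)D_a$, where $D_a$ is the determinant of the same form for the $n-1$ pairs other than $(u_a,v_a)$.

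On the right side, collect the terms with $\sigma(n)=a$. The factors with $j=n$ multiply to $q(u_a)$, and by induction the rest adds up to $(-1)^{n-a}D_a$. ∎

## FINALE

Let $\rho(x):=1-1/x$. This map has order three:

$$
x\;\longmapsto\;\frac{x-1}{x}\;\longmapsto\;\frac1{1-x}\;\longmapsto\;x .
$$

It enters because $1-u_i+u_iu_j=u_i\,(u_j-\rho(u_i))$, so that

$$
u_1^1u_2^2\cdots u_n^n\,W=(u_1\cdots u_n)^n\prod_{i<j}\big(u_j-\rho(u_i)\big).
$$

Proposition Det with $v_i=\rho(u_i)$ now gives

$$
\det\big(u_i^{\,j}-\rho(u_i)^{j}\big)_{i,j=1}^n=V\cdot F_{(1,\dots,n)}(u_1,\dots,u_n)\prod_{i=1}^n\frac{u_i-\rho(u_i)}{u_i^{\,n}} .
$$

Let $u_1$ run through the orbit $O:=\{x,\rho(x),\rho^2(x)\}$ and add the three equations. The three determinants differ only in their first rows, and these rows add up to zero, since $\sum_{y\in O}(y^j-\rho(y)^j)=0$. After cancelling the factors that involve only $u_2,\dots,u_n$, we are left with

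$$
\sum_{y\in O}\frac{y-\rho(y)}{y^{n}}\;F_{(1,\dots,n)}(y,u_2,\dots,u_n)\prod_{i=2}^n(u_i-y)=0 .
$$

This is a polynomial identity in $u_2,\dots,u_n$, so we may set them all equal to $1$. By the Corollary, and because $(1-y)/y=-\rho(y)$, we obtain

$$
\sum_{y\in O}\big(y-\rho(y)\big)\,\rho(y)^{n-1}\,h(y)=0 .
$$

For $y=x,\rho(x),\rho^2(x)$, the differences $y-\rho(y)$ are respectively $1-x$, $-1$ and $x$ times the common factor $\frac{1-x+x^2}{x(1-x)}$. Cancel this factor and multiply by $x^{n-1}(x-1)^{n-1}$:

$$
(1-x)^{2n-1}h(x)\;=\;(-x)^{n-1}\,h\Big(\frac{x-1}{x}\Big)\;-\;x^{2n-1}\cdot(x-1)^{n-1}\,h\Big(\frac1{1-x}\Big).\tag{Three}
$$

Since $h$ has degree at most $n-1$, the first term on the right is a polynomial of degree at most $n-1$, and the second is $x^{2n-1}$ times a polynomial. Neither contains any of the powers $x^n,\dots,x^{2n-2}$. This proves (Gap), and with it the Main Theorem. ∎

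## References

[AF1] F. Aigner and I. Fischer, *The relation between alternating sign matrices and descending plane partitions: $n+3$ pairs of equivalent statistics*, arXiv:2106.11568.

[AF2] F. Aigner and I. Fischer, *Alternating sign matrices and totally symmetric plane partitions*, arXiv:2201.13142.

[An] G. E. Andrews, *Plane partitions (III): the weak Macdonald conjecture*, Invent. Math. **53** (1979), 193–225.

[F1] I. Fischer, *The number of monotone triangles with prescribed bottom row*, Adv. in Appl. Math. **37** (2006), 249–267.

[F2] I. Fischer, *A new proof of the refined alternating sign matrix theorem*, J. Combin. Theory Ser. A **114** (2007), 253–264.

[F3] I. Fischer, *Short proof of the ASM theorem avoiding the six-vertex model*, J. Combin. Theory Ser. A **144** (2016), 139–156.

[FR] I. Fischer and M. Reibnegger, *A new antisymmetrizer-to-determinant formula and a conjecture of Colomo and Pronko*, arXiv:2608.24548.

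[K] G. Kuperberg, *Another proof of the alternating-sign matrix conjecture*, Internat. Math. Res. Notices (1996), no. 3, 139–150.

[L] E. H. Lieb, *Residual entropy of square ice*, Phys. Rev. **162** (1967), 162–172.

[MRR] W. H. Mills, D. P. Robbins and H. Rumsey, Jr., *Alternating sign matrices and descending plane partitions*, J. Combin. Theory Ser. A **34** (1983), 340–359.

[St] Yu. G. Stroganov, *A new way to deal with Izergin-Korepin determinant at root of unity*, arXiv:math-ph/0204042.

[Z1] D. Zeilberger, *Proof of the alternating sign matrix conjecture*, Electron. J. Combin. **3**(2) (1996), R13.

[Z2] D. Zeilberger, *Proof of the refined alternating sign matrix conjecture*, New York J. Math. **2** (1996), 59–68.
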